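\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Small eigenvalues of a sparse random graph are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<c<e$ we determine a constant $\kappa>0$ such that the limiting adjacency spectrum of $G(n,c/n)$ gives mass $e^{-(\kappa+o(1))/\eps}$ to $(0,\eps)$, and the smallest positive eigenvalue of $G(n,c/n)$ is $(\kappa+o(1))/\log n$ with high probability.
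\end{abstract}
\maketitle

\section{Introduction}

For a constant $c>0$, let $G_n=G(n,c/n)$ be the Erd\H{o}s--R\'enyi random graph, and let $A_n$ be its \emph{adjacency} matrix. The empirical distribution of the eigenvalues of $A_n$ converges to a symmetric probability measure $\mu_c$ \cite{BL,KSV}. No formula for $\mu_c$ is known. It has a dense set of atoms \cite{Salez}, and it has a continuous part when $c>1$ \cite{BSV}. The atom at zero, which measures the nullity of $G_n$, was computed in \cite{BG2,BLS}.

Our subject is the spectrum next to this atom: \emph{How close to zero do the nonzero eigenvalues come?} The question originates in quantum percolation, where Kirkpatrick and Eggarter \cite{KE} observed in 1972 a depletion of states around the peak at zero. For $\mu_c$, Bauer and Golinelli \cite{BG1,BG2} predicted that the behavior near zero changes at $c=e$. Golinelli \cite{Gol} studied the limiting spectral distribution $\mu_*$ of uniform random labeled trees, and conjectured that each atom sits in a hole, where the rest of the spectral density vanishes.

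We determine the shape of the hole at zero in both models. Fix $0<c<e$, and define $x\in(0,1)$ by $xe^x=c$. Let $S\in[1,\infty)$ be a random variable satisfying
\begin{equation}\label{eq:rde}
S\ \overset{d}{=}\ 1+\sum_{k\ge1}\sum_{i=1}^{N_k}
\Big(\frac1{S_{k,i,1}}+\dots+\frac1{S_{k,i,k}}\Big)^{-1},
\end{equation}
where $N_k$ is Poisson with mean $a_k=x^{k+1}/k!$, the $S_{k,i,j}$ are copies of $S$, and all these variables are independent. We will see that \eqref{eq:rde} determines the law of $S$. Put $\psi(p)=\E e^{pS}$ and
\[
\kappa=\kappa(c)=\tfrac12\,\mathrm{Area}\big\{(u,v)\in\mathbb R^2:\ x^2\psi(u^2)\psi(v^2)\le1\big\}.
\]
This number is positive and finite by Lemma~\ref{lem:exp}.

\begin{theorem}\label{thm:tail}
For every $0<c<e$,
\[
\lim_{\eps\downarrow0}\ \eps\log\mu_c\big((0,\eps)\big)=-\kappa(c).
\]
The same holds for $\mu_*$, with the constant $\kappa(1)$.
\end{theorem}

\begin{theorem}\label{thm:gap}
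Let $0<c<e$. Let $\lambda_n^+$ be the smallest positive eigenvalue of $G_n$, and $\lambda_n^-$ its largest negative eigenvalue. Then $\lambda_n^{\pm}\log n\to\pm\kappa(c)$ in probability.
\end{theorem}

To our knowledge, the strongest earlier result is due to Coste and Salez \cite{CS}, who confirmed the prediction of Bauer and Golinelli. They proved that $\int_{\lambda\ne0}\lambda^{-2}\,d\mu_c$ is finite if and only if $c<e$, which gives $\mu_c((0,\eps))=o(\eps^2)$ in that range. Their theorem also shows that no exponential bound holds for $c\ge e$, so the range in Theorem~\ref{thm:tail} is best possible. Our statement on $\mu_*$ establishes the hole conjectured by Golinelli at the atom $0$. We do not treat the other atoms.

Decay of this kind is called a \emph{Lifshitz tail}. For the Laplacian of $G_n$, such tails were studied in \cite{KKM} for $c<1$ and in \cite{HMT} for $c>1$. There zero is the bottom of the spectrum. For the adjacency matrix it lies in the middle, and the kernel contains infinitely extended states for part of our range of $c$ \cite{BG2}. We deal with this by working with the quadratic form of $A(A-\eps)$, which is negative precisely on the spectral interval $(0,\eps)$.

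Section~\ref{sec:not} divides the vertices of the limiting tree into \emph{even} and \emph{odd} ones and studies equation \eqref{eq:rde}. Section~\ref{sec:alg} presents the procedure \texttt{Eliminate}, which marks some vertices as \emph{capped}, and shows that these are at least as numerous as the small eigenvalues. In Section~\ref{sec:cap} we estimate how often a vertex is capped. In Section~\ref{sec:trap} we show that the estimate is attained by certain paths, called \emph{traps}, and we finish the proof of Theorem~\ref{thm:tail}. Sections~\ref{sec:leaf} and~\ref{sec:poly} reduce Theorem~\ref{thm:gap} to Theorem~\ref{thm:tail}. Section~\ref{sec:exa} examines the constant at the two ends of the range of $c$.

\section{Notation and basic properties}\label{sec:not}

Let $T$ be the Galton--Watson tree with Poisson$(c)$ offspring and root $o$, and let $T_v$ be the subtree formed by $v$ and its descendants. Almost surely the adjacency operator $A$ of $T$ is essentially self-adjoint on the finitely supported vectors. Its spectral measure $\mu_{T,v}$ at a vertex $v$ is symmetric, and $\mu_c=\E\,\mu_{T,o}$ \cite{BL,BLS}.

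We use two standard tools. The first is the \emph{mass transport principle} \cite{AL}:
\[
\E\sum_v g(T,o,v)=\E\sum_v g(T,v,o)
\]
for every isomorphism invariant $g\ge0$. In particular, a property that almost surely holds at $o$ almost surely holds at all vertices. The second is the \emph{Mecke formula}: a Poisson process $\xi$ of intensity $\omega$ satisfies $\E\sum_{b\in\xi}g(b,\xi-\delta_b)=\int\E g(b,\xi)\,d\omega(b)$.

Let $E_0=\emptyset$, and let $E_{r+1}$ be the set of vertices each of whose children has a child in $E_r$. A vertex is \emph{even} if it lies in some $E_r$, and \emph{odd} if it has an even child. Thus a vertex is even exactly when all its children are odd. No vertex is both. Indeed, take $v\in E_r$ with an even child $w$ and with $r$ minimal. Then $w$ has a child in $E_{r-1}$, and this child is odd, contrary to minimality.

The probabilities $e_r=\PP(o\in E_r)$ satisfy $e_{r+1}=\exp(-ce^{-ce_r})$. This map has derivative between $0$ and $c/e<1$, and it fixes $e^{-x}$, so $e_r\to e^{-x}$. The number of even children of $o$ is therefore Poisson with mean $ce^{-x}=x$, and $o$ is odd with probability $1-e^{-x}$. Hence almost surely every vertex is even or odd. The same is clearly true in a finite rooted tree.

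Let $\alpha_v=\mu_{T_v,v}(\{0\})$ and $\beta_v=\int\lambda^{-2}d\mu_{T_v,v}\in(0,\infty]$. The resolvent recursion gives
\[
\alpha_v=\Big(1+\sum_w\beta_w\Big)^{-1},\qquad \beta_v=\Big(\sum_w\alpha_w\Big)^{-1}
\]
(see \cite{BLS} or \cite[Section 2]{CS}). Here and below, $w$ runs over the children of $v$. By induction on $r$, even vertices have $\alpha_v>0$, while odd vertices have $\beta_v<\infty$ and so $\alpha_v=0$. Define the \emph{mass} $m_v=1+\sum_{w\text{ odd}}\beta_w$. Then
\begin{equation}\label{eq:beta}
\frac1{\beta_v}=\sum_{w\text{ even}}\frac1{m_w}\qquad\text{for odd }v.
\end{equation}

The subtrees at the odd children and at the even children of $o$ form independent Poisson processes. So $m_o$ is independent of the even subtrees, and in particular of the parity of $o$. The number of children having exactly $k\ge1$ even children is Poisson with mean $ce^{-x}x^k/k!=a_k$. It follows that $m_o$ solves \eqref{eq:rde}, and we let $S$ have its law. Note that
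\[
a_1=x^2,\qquad \sum_{k\ge1}a_k=c-x<2 .
\]

For a random variable $X\in[1,\infty]$, write $H_k(X)=(1/X_1+\dots+1/X_k)^{-1}$, where the $X_j$ are independent copies of $X$. Let $\omega[X]=\sum_k a_k\,\mathrm{Law}(H_k(X))$, and let $\cT X$ be one plus the sum of the points of a Poisson process of intensity $\omega[X]$. Then \eqref{eq:rde} reads $S\overset d=\cT S$. The map $\cT$ is weakly continuous and preserves the stochastic order $\preceq$.

\begin{lemma}\label{lem:unique}
Equation \eqref{eq:rde} has only one almost surely finite solution in law. If $X\preceq\cT X$, then $X\preceq S$.
\end{lemma}

\begin{proof}
The iterates $\cT^r\infty$ decrease to a solution $\bar S$, and $X\preceq\cT X$ implies $X\preceq\bar S$. The numbers $q_r=\PP(\cT^r\infty=\infty)$ satisfy $q_0=1$ and $1-q_{r+1}=\exp(-x(e^{xq_r}-1))$. By induction $e^{-x}(1-q_r)=e_r$. Thus $q_r\to0$, and $\bar S$ is finite.

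We finish with an exchangeability argument, as in \cite{BLS}. Let $X$ be any finite solution. The Mecke formula gives
\[
1-\E\frac1X=\sum_k a_k\,\E\frac{1/X_0}{1/X_0+1/X_1+\dots+1/X_k}=\sum_k\frac{a_k}{k+1}.
\]
So $\E(1/X)=\E(1/\bar S)$. As $X\preceq\bar S$, the two laws agree.
\end{proof}

\begin{lemma}\label{lem:exp}
There is $p_*\in(0,\infty)$ with $x^2\psi(p_*)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, the iterates $\cT^r1$ increase to $S$. Their moment generating functions satisfy
\begin{equation}\label{eq:psi}
\begin{split}
\log\psi_{r+1}(p)&=p+x^2(\psi_r(p)-1)+R_r(p),\\
R_r(p)&=\sum_{k\ge2}a_k\,\E\big(e^{pH_k(\cT^r1)}-1\big).
\end{split}
\end{equation}
The same identity holds for $\psi$ and the corresponding function $R\ge R_r$.

Let $\theta=(1+x^2)/2$, and choose $K$ with $x^2+2\PP(S>K)\le\theta$. For $k\ge2$ we have $H_k(X)\le\min(X_1,X_2)$. Separating the cases $X_2\le K$ and $X_2>K$, we get
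\[
\log\psi_{r+1}(p)\le p+2(e^{pK}-1)+\theta(\psi_r(p)-1).
\]
Fix $t>0$ with $e^{\theta t}<1+t$. For small $p>0$, induction gives $\psi_r(p)\le1+t$ for all $r$. Hence $p_*=\sup\{p:\psi(p)<\infty\}$ is positive.

Put $\Theta(p)=x^2\exp(p-x^2+R(p))$. Whenever $z=x^2\psi(p)$ is finite, it satisfies $ze^{-z}=\Theta(p)$. So $\Theta\le1/e$ on $[0,p_*)$, and $p_*<\infty$. Conversely, suppose $\Theta(p)\le1/e$. The numbers $z_r=x^2\psi_r(p)$ satisfy $z_0\le\Theta(p)e^{x^2}\le1$ and $z_{r+1}\le\Theta(p)e^{z_r}$. Thus all $z_r\le1$, and $\psi(p)$ is finite.

For $k\ge 2$ we also have $H_k(X)\le(X_1+X_2)/4$, so $R(p)\le2\psi(p/4)^2$. Therefore $\Theta$ is continuous on $[0,4p_*)$, which forces $\Theta(p_*)=1/e$. Then $z=x^2\psi(p_*)$ is finite and $ze^{-z}=1/e$, that is, $z=1$.
\end{proof}

For $x^2<\rho<1$, let $\Gamma_\rho$ be the curve
\[
x^2\psi(u^2)\psi(v^2)=\rho,\qquad u,v\ge0 .
\]
It meets each ray of the quadrant once. Its ends are $(\sqrt{p_0},0)$ and $(0,\sqrt{p_0})$ for some $p_0=p_0(\rho)<p_*$. Let $\kappa_\rho$ be twice the area between $\Gamma_\rho$ and the axes. Then $\kappa_\rho\uparrow\kappa$ as $\rho\uparrow1$.

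\section{Strategy and the elimination procedure}\label{sec:alg}

On a finite tree, the algorithm of Jacobs and Trevisan \cite{JT} counts the eigenvalues above $\eps$ by diagonalizing $\eps I-A$ from the leaves to the root. For very small $\eps$, the pivots have the form $\eps s_v$ at even vertices and $-1/(\eps b_v)$ at odd vertices, with $s_v,b_v>0$. As $\eps$ grows, this sign pattern first breaks when some $b_v$ passes through infinity. We stop $b_v$ at a \emph{cap} $B$ before this happens. The recursion then becomes monotone, and it makes sense on infinite trees.

For $\eps,B>0$ let
\[
\Phi(h,s)=\frac1{\max\{1/B,\ 1/h-\eps^2s\}} .
\]
This function is continuous and nondecreasing in both variables. Hence the values computed in Figure~\ref{fig:elim} increase with $r$. Their limits are positive and finite, they satisfy the two update equations, and they depend only on $T_v$.

\begin{figure}[ht]
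\begin{minipage}{0.85\textwidth}
\begin{tabbing}
aaa\=aaa\=\kill
\texttt{Eliminate}$(T,\eps,B)$\\
\>set $b_v^{(0)}=0$ at every odd vertex $v$\\
\>\textbf{for} $r=0,1,2,\dots$\\
\>\>$s_v^{(r)}=1+\sum_{w\text{ odd}}b_w^{(r)}$ at every vertex $v$\\
\>\>$b_v^{(r+1)}=\Phi\big((\sum_{w\text{ even}}1/s_w^{(r)})^{-1},\,s_v^{(r)}\big)$ at every odd vertex $v$\\
\>let $s_v$ and $b_v$ be the limits as $r\to\infty$\\
\>mark an odd vertex $v$ as \emph{capped} if $b_v=B$
\end{tabbing}
\end{minipage}
\caption{Procedure \texttt{Eliminate}.}\label{fig:elim}
\end{figure}

\begin{lemma}\label{lem:form}
If a finitely supported real vector $f$ vanishes at all capped vertices, then $\|Af\|^2\ge\eps\langle f,Af\rangle$.
\end{lemma}

\begin{proof}
Let $Q_v=\sum_{y\in T_v}\big((Af)_y^2-\eps f_y(Af)_y\big)$. Write $f_v'$ for the value of $f$ at the parent of $v$, with $f_o'=0$. We claim that
\[
Q_v\ge\frac{(f_v')^2}{s_v}-\eps f_v'f_v\quad(v\text{ even}),\qquad
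Q_v\ge\frac{f_v^2}{b_v}+\eps f_v'f_v\quad(v\text{ odd}).
\]
At $v=o$ this proves the lemma. Far from the root both sides vanish, so we may assume the claim for the children of $v$. Put $t=(Af)_v=f_v'+\sum_wf_w$.

If $v$ is even, all its children are odd, and
\[
Q_v\ge t^2-\eps f_vt+\sum_w\Big(\frac{f_w^2}{b_w}+\eps f_vf_w\Big)
=t^2+\sum_w\frac{f_w^2}{b_w}-\eps f_v'f_v .
\]
By Cauchy--Schwarz, $(f_v')^2=(t-\sum f_w)^2\le s_v(t^2+\sum f_w^2/b_w)$, as required.

If $v$ is odd, we substitute $\sum_{w\text{ even}}f_w=t-f_v'-\sum_{w\text{ odd}}f_w$ and find
\begin{align*}
Q_v&\ge t^2-\eps f_vt+\sum_{w\text{ even}}\Big(\frac{f_v^2}{s_w}-\eps f_vf_w\Big)
+\sum_{w\text{ odd}}\Big(\frac{f_w^2}{b_w}+\eps f_vf_w\Big)\\
&=(t-\eps f_v)^2+\sum_{w\text{ odd}}\frac{(f_w+\eps b_wf_v)^2}{b_w}
+f_v^2\Big(\sum_{w\text{ even}}\frac1{s_w}-\eps^2s_v\Big)+\eps f_v'f_v .
\end{align*}
The third term equals $f_v^2/b_v$, because either $v$ is not capped or $f_v=0$.
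\end{proof}

In particular, a finite tree has no more eigenvalues in $(0,\eps)$ than capped vertices.

\begin{example}
Root the path $v_1v_2v_3v_4$ at $v_4$, so that $v_2$ and $v_4$ are odd. If the cap is not reached, then $1/b_{v_2}=1-\eps^2$ and $1/b_{v_4}=(1-3\eps^2+\eps^4)/(2-\eps^2)$. So for $\eps<(\sqrt5-1)/2$ and large $B$ no vertex is capped. The number $(\sqrt5-1)/2$ is exactly the smallest positive eigenvalue of this path.
\end{example}

On the infinite tree we count with von Neumann dimension, as is done in \cite{BSV} for atoms.

\begin{proposition}\label{prop:dim}
For all $\eps,B>0$ we have $\mu_c((0,\eps))\le(1+c)\,\PP(o\text{ is capped})$.
\end{proposition}

\begin{proof}
Let $Z_0$ be the set of vertices that are capped for some choice of root. Whether $v$ is capped depends on the root only through the parent of $v$, if it has one. The Mecke formula therefore gives $\PP(o\in Z_0)\le(1+c)\PP(o\text{ is capped})$. Form $Z$ by adding to $Z_0$ all vertices of degree above $\Delta$ and their neighbors.

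On vectors vanishing on $Z$ we have $\|Af\|\le\Delta\|f\|$. By truncation, the inequality of Lemma~\ref{lem:form} holds for all such $f\in\ell^2(T)$. Let $P$ be the spectral projection of $A$ for $(0,\eps)$, and let $\Pi$ be the projection onto $\ell^2(Z)$. A nonzero $f$ in the range of $P$ has $\|Af\|^2<\eps\langle f,Af\rangle$, so $\Pi f\ne0$. Thus the partial isometry $U$ in the polar decomposition of $\Pi P$ satisfies $U^*U=P$ and $UU^*\le\Pi$. Since $U$ does not depend on the root, mass transport gives
\[
\mu_c((0,\eps))=\E\sum_v|U_{vo}|^2=\E\sum_v|U_{ov}|^2\le\PP(o\in Z).
\]
Now let $\Delta\to\infty$.
\end{proof}

\section{Capped vertices}\label{sec:cap}

Fix $\rho\in(x^2,1)$. For $y\in[0,\infty]$, let $p(y)=u^2$, where $(u,v)$ is the point of $\Gamma_\rho$ with $v/u=y$. The function $p$ decreases continuously from $p_0$ to $0$. By symmetry of the curve,
\begin{equation}\label{eq:pq}
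p(1/y)=y^2p(y),\qquad x^2\psi(p(y))\,\psi(p(1/y))=\rho .
\end{equation}
Let $J(y)=\int_0^yp$. This function is increasing and concave, hence subadditive. Polar coordinates show that $J(\infty)=\kappa_\rho$. By \eqref{eq:pq}, the sum $J(y)+J(1/y)$ is constant.

We measure large values with the weight $F(t)=\exp(J(\eps t)/\eps)$. It is increasing, it is at most $e^{p_0t}$, and it tends to $e^{p_0t}$ as $\eps\to0$.

\begin{lemma}\label{lem:F}
For $h,b,s,s'>0$ the following hold.
\begin{itemize}
\item[(a)] $F(h+s)\le F(h)F(s)$ and $F(\Phi(h,s))\le F(h)F(s)$.
\item[(b)] Let $M$ be fixed and $y=\eps b$. As $\eps\to0$, uniformly in $b$, $B$ and $s,s'\le M$,
\[
F(\Phi(b+s,s'))\le(1+o(1))\,F(b)\,e^{p(y)s}\,e^{p(1/y)s'} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=1/(\eps h)$. We have $1/(\eps\Phi(h,s))\ge(z-\eps s)_+$. Since $J(y)+J(1/y)$ is constant,
\begin{equation}\label{eq:flip}
J(\eps\Phi(h,s))-J(\eps h)\le J(z)-J((z-\eps s)_+).
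\end{equation}
Both parts of (a) now follow from subadditivity.

For (b), take $h=b+s$. Concavity gives $F(h)\le F(b)e^{p(y)s}$. With $s'$ in place of $s$, it also bounds the right side of \eqref{eq:flip} by $\eps s'p((z-\eps s')_+)$. The functions $p(t)$ and $p(1/t)$ are uniformly continuous on $[0,\infty)$, and $1/z=y+\eps s$. Hence $p((z-\eps s')_+)=p(z)+o(1)=p(1/y)+o(1)$.
\end{proof}

\begin{proposition}\label{prop:cap}
Fix $Y>0$ and let $B=Y/\eps$. For all small $\eps$,
\[
\PP(o\text{ is capped})\le c^{-1}e^{-J(Y)/\eps}.
\]
\end{proposition}

\begin{proof}
The values $b_w^{(r)}$ at the odd children of $o$ form a Poisson process. Call its intensity $\omega_r$, and let $X_r=s_o^{(r)}$ be one plus the sum of its points. Their number $N$ is Poisson with mean $c-x$. By the independence noted in Section~\ref{sec:not},
\begin{equation}\label{eq:omega}
\omega_{r+1}=\sum_{k\ge1}a_k\,\mathrm{Law}\big(\Phi(H_k(X_r),X_r')\big),
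\end{equation}
where $X_r'$ is a further independent copy of $X_r$.

Let $C=3/x^2$, and choose $\eta\in(0,1)$ with $\rho'=\rho+4C^2\eta<1$. Since $\psi(p_0)<\infty$, we may choose $K$ with
\begin{equation}\label{eq:K}
\int_{b\ge K}e^{p_0b}\,d\omega[S]<(1-\rho')\eta .
\end{equation}
Put $\tau_r=\int_{b>K}F\,d\omega_r$, so that $\tau_0=0$. We claim that if $\eps$ is small, then $\tau_r\le\eta$ for all $r$. Letting $r\to\infty$, this gives $c\,\PP(o\text{ is capped})F(B)\le1$ once $B>K$, which is the proposition.

Suppose the claim is false. Then along some sequence $\eps\to0$ there are $r=r(\eps)$ with $\tau_r\le\eta<\tau_{r+1}$. All limits in $\eps$ below are taken along this sequence.

\medskip\noindent\textbf{Step 1: Bounded values.}
For $L>K$ we have $\omega_r((L,\infty))\le\eta/F(L)$, so the variables $X_r$ are tight. Pass to a subsequence on which $X_r\to X$ in law. By \eqref{eq:omega}, $\omega_{r+1}\to\omega[X]$, and so $X_{r+1}\to\cT X$. As $X_r\preceq X_{r+1}$, we get $X\preceq\cT X$. Lemma~\ref{lem:unique} now gives $X\preceq S$, and hence $\omega[X]\preceq\omega[S]$. For every fixed $L$ it follows that
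\begin{equation}\label{eq:bounded}
\limsup_{\eps\to0}\int_{K<b\le L}F\,d\omega_{r+1}\le\int_{b\ge K}e^{p_0b}\,d\omega[S].
\end{equation}
Also, Lemma~\ref{lem:F}(a) and $\omega_r\preceq\omega_{r+1}$ give, for small $\eps$,
\begin{equation}\label{eq:EF}
\E F(X_r)\le\exp\Big(p_0+\int(e^{p_0\min(b,K)}-1)\,d\omega_r+\eta\Big)
\le e^{\eta+o(1)}\psi(p_0)\le C .
\end{equation}

\medskip\noindent\textbf{Step 2: The tail of $X_r$.}
Call a quantity \emph{negligible} if it tends to $0$ when first $\eps\to0$ and then $L\to\infty$. The quantity
\begin{equation}\label{eq:many}
\E[F(X_r);\ X_r>L/2,\ \text{all points are}\le K]
\end{equation}
is at most $\E[e^{p_0(1+KN)};1+KN>L/2]$, so it is negligible. By the Mecke formula and \eqref{eq:EF}, the event that some point exceeds $K$ contributes at most $C\tau_r$ to $\E F(X_r)$. We may therefore fix $M$ such that, for small $\eps$,
\begin{equation}\label{eq:M}
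\E[F(X_r);X_r>M]\le2C\eta .
\end{equation}

\medskip\noindent\textbf{Step 3: Large values.}
We estimate $\int_{b>L}F\,d\omega_{r+1}$ from \eqref{eq:omega}. Since $X_r\le1+BN$, the event $X_r'>1/(\eps^2L)$ requires at least of order $1/\eps$ points. Its probability is then smaller than any power of $e^{-1/\eps}$, whereas $F(\Phi)\le e^{J(Y)/\eps}$. So its contribution is negligible. Outside this event, $\Phi(h,X_r')>L$ implies $h>L/2$.

If $k\ge2$, then $H_k(X_r)$ is at most the minimum of two copies of $X_r$. By Lemma~\ref{lem:F}(a), these terms contribute at most $2C^2\,\PP(X_r>L/2)$ in total, which is negligible.

If $k=1$, then $h$ is a copy of $X_r$. The case where all its points are at most $K$ contributes at most $C$ times \eqref{eq:many}. By the Mecke formula, the remaining contribution is at most
\[
x^2\int_{b>K}\E F\big(\Phi(b+X_r,X_r')\big)\,d\omega_r(b).
\]
By Lemma~\ref{lem:F}(a), \eqref{eq:EF} and \eqref{eq:M}, the event $\max(X_r,X_r')>M$ contributes at most $4C^2\eta F(b)$ to the expectation. On its complement we use Lemma~\ref{lem:F}(b). Step~1 gives $\E e^{t\min(X_r,M)}\le\psi(t)+o(1)$ uniformly in $t\in[0,p_0]$. So, with $y=\eps b$, the complement contributes at most
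\[
\big(\psi(p(y))\psi(p(1/y))+o(1)\big)F(b)=(\rho/x^2+o(1))F(b),
\]
by \eqref{eq:pq}. Thus $\int_{b>L}F\,d\omega_{r+1}$ is at most $\rho'\eta$ plus a negligible term.

Together with \eqref{eq:K} and \eqref{eq:bounded}, this gives $\limsup\tau_{r+1}<\eta$, a contradiction.
\end{proof}

Combining Propositions~\ref{prop:dim} and~\ref{prop:cap}, and letting $Y\to\infty$ and $\rho\uparrow1$, we obtain the upper bound.

\begin{corollary}\label{cor:upper}
As $\eps\to0$, $\mu_c((0,\eps))\le e^{-(\kappa-o(1))/\eps}$.
\end{corollary}

\section{Equality through traps}\label{sec:trap}

Let $\gamma=v_1\dots v_{2\ell}$ be a directed path in $T$. Its \emph{branches} are the components of $T-\gamma$, each rooted at its vertex adjacent to $\gamma$. We call $\gamma$ \emph{pure} if the root of every branch is odd. In that case let $m_i$ be one plus the sum of $\beta$ over the roots of the branches at $v_i$. The \emph{weight} of $\gamma$ is $|\gamma|=\sum_im_i$.

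Let $W$ be the adjacency matrix of the path, and let $D=\mathrm{diag}(m_i)$. Up to symmetry, the nonzero entries of $W^{-1}$ are $(W^{-1})_{2i-1,2j}=(-1)^{j-i}$ for $i\le j$. Define $\lambda_\gamma>0$ by
\begin{equation}\label{eq:ray}
\frac1{\lambda_\gamma}=\max_{g\ne0}\frac{\langle g,W^{-1}g\rangle}{\langle g,D^{-1}g\rangle}.
\end{equation}
Then $W\varphi=\lambda_\gamma D\varphi$ for some $\varphi\ne0$. Finally, put $I(v)=\int_{(0,\eps)}\lambda^{-3}d\mu_{T,v}$.

\begin{lemma}\label{lem:local}
Almost surely, every pure path satisfies
\[
\sum_{v\in\gamma}I(v)\ge\frac1{|\gamma|\lambda_\gamma^2}\Big(\frac1{\lambda_\gamma}-\frac1\eps\Big).
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:upper} and mass transport, almost surely $\int_{\lambda\ne0}\lambda^{-4}d\nu<\infty$ whenever $\nu$ is one of the measures $\mu_{T,v}$ or the spectral measure at the root of a branch. For an odd branch, $\nu$ is symmetric and has no atom at $0$. Hence $\int(\lambda-z)^{-1}d\nu=\beta z+O(|z|^3)$ as $z\to0$ on the imaginary axis. By the Schur complement formula, the block of $(A-z)^{-1}$ indexed by $\gamma$ is $(W-zD+O(|z|^3))^{-1}$.

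Let $\sigma$ be the spectral measure of $A$ for the vector $g=D\varphi$, extended by zero, and let $a=\langle\varphi,D\varphi\rangle$. As $(W-zD)\varphi=(\lambda_\gamma-z)g$, we have
\[
\int\frac{d\sigma}{\lambda-z}=\frac a{\lambda_\gamma-z}+O(|z|^3).
\]
In particular $\sigma(\{0\})=0$. Cauchy--Schwarz and $\|g\|^2\le a|\gamma|$ give $\sigma\le a|\gamma|\sum_{v\in\gamma}\mu_{T,v}$. So $\int\lambda^{-4}d\sigma<\infty$, and comparing coefficients yields $\int\lambda^{-k}d\sigma=a\lambda_\gamma^{-k}$ for $k=2,3$. The function $\lambda^{-3}-\lambda^{-2}/\eps$ is positive only on $(0,\eps)$. Therefore
\[
a|\gamma|\sum_{v\in\gamma}I(v)\ge\int_{(0,\eps)}\lambda^{-3}d\sigma
\ge\int\Big(\frac1{\lambda^3}-\frac1{\eps\lambda^2}\Big)d\sigma
=\frac a{\lambda_\gamma^2}\Big(\frac1{\lambda_\gamma}-\frac1\eps\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:overlap}
A pure path $\gamma$ meets at most $|\gamma|^2$ pure paths.
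\end{lemma}

\begin{proof}
Let $u$ be an odd vertex of a rooted tree. Let $n(u)$ count the vertices $y\in T_u$ for which all branches, within $T_u$, of the path from $u$ to $y$ are odd. Such a path contains every even child of $u$. So $n(u)=0$ unless $u$ has a single even child $u'$. In that case, summing over the children of $u'$ and using \eqref{eq:beta},
\[
n(u)=1+\sum_wn(w),\qquad\beta_u=1+\sum_w\beta_w .
\]
Induction on a bound for the distance from $u$ to $y$ gives $n(u)\le\beta_u$.

Each end of a pure path meeting $\gamma$ either lies on $\gamma$ or is counted by $n(u)$ for the root $u$ of a branch of $\gamma$. This leaves at most $|\gamma|$ choices for each end.
\end{proof}

\begin{proposition}\label{prop:lower}
As $\eps\to0$, $\mu_c((0,\eps))\ge e^{-(\kappa+o(1))/\eps}$.
\end{proposition}

\begin{proof}
Fix $\rho\in(x^2,1)$ and $\delta>0$, and let $\Lambda=\log\psi$. Consider the system
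\[
\dot u=-\Lambda'(v^2)\,v,\qquad\dot v=\Lambda'(u^2)\,u,\qquad(u(0),v(0))=(\sqrt{p_0},0).
\]
It preserves $\Lambda(u^2)+\Lambda(v^2)$, so its solution moves along $\Gamma_\rho$. Since $\Lambda'\ge1$, the angular speed is at least $1$. The other end of the curve is thus reached at a time $t_0\le\pi/2$. Along the curve, $\int u\,dv=-\int v\,du=\kappa_\rho/2$. Put
\[
\ell=\lceil(1+2\delta)t_0/\eps\rceil,\qquad\theta=t_0/\ell,\qquad U_i=u(i\theta),\qquad V_i=v(i\theta).
\]

A \emph{trap} is a pure path on $2\ell$ vertices with $\lambda_\gamma\le\eps/(1+\delta)$ and $|\gamma|\le C/\eps$, where $C=C(\rho,\delta)$ is a large constant. Let $S_1,\dots,S_{2\ell}$ be independent copies of $S$, and let $\mathcal B$ be the event that the masses $m_i=S_i$ satisfy these two conditions. By the Mecke formula, applied along the path, the expected number of traps starting at $o$ is
\[
c^{2\ell-1}e^{-2\ell x}\,\PP(\mathcal B)=c^{-1}x^{2\ell}\,\PP(\mathcal B).
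\]

Let $\widetilde\PP$ be the product law in which $S_{2i-1}$ is tilted by $e^{U_i^2S_{2i-1}}$ and $S_{2i}$ by $e^{V_i^2S_{2i}}$. The means become $\Lambda'(U_i^2)$ and $\Lambda'(V_i^2)$. The variances are bounded, because $p_0<p_*$. By Kolmogorov's maximal inequality, $\theta\sum_{i\le j}U_iS_{2i-1}-V_j\to0$ uniformly in $j$, in $\widetilde\PP$-probability. With the law of large numbers, this shows that each of
\[
\theta\sum_iU_i^2S_{2i-1},\qquad\theta\sum_jV_j^2S_{2j},\qquad
\theta^2\sum_{i\le j}U_iS_{2i-1}V_jS_{2j}
\]
tends to $\kappa_\rho/2$, and that $\theta\sum_iS_i$ tends to a constant. Insert the vector
\[
g_{2i-1}=(-1)^iU_iS_{2i-1},\qquad g_{2i}=(-1)^iV_iS_{2i}
\]
into \eqref{eq:ray}. We get $\lambda_\gamma\le(1+o(1))\theta$, and so $\widetilde\PP(\mathcal B)\to1$. Moreover
\[
\frac{d\PP}{d\widetilde\PP}=\Big(\frac\rho{x^2}\Big)^{\ell}\exp\Big(-\sum_iU_i^2S_{2i-1}-\sum_iV_i^2S_{2i}\Big).
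\]
Hence $x^{2\ell}\PP(\mathcal B)\ge e^{-(\kappa'+o(1))/\eps}$, where $\kappa'=(1+2\delta)(\kappa_\rho+\frac\pi2\log\frac1\rho)$.

For small $\eps$, Lemma~\ref{lem:local} shows that every trap has $\sum_{v\in\gamma}I(v)\ge1$. Let the first vertex of each trap send the amount $I(v)$ to each vertex $v$ of the trap. By Lemma~\ref{lem:overlap}, a vertex lies on at most $(C/\eps)^2$ traps. Mass transport gives
\[
c^{-1}x^{2\ell}\,\PP(\mathcal B)\le(C/\eps)^2\,\E I(o)=(C/\eps)^2\int_{(0,\eps)}\lambda^{-3}d\mu_c .
\]
Applying Corollary~\ref{cor:upper} to dyadic subintervals of $(0,\eps/2)$, we see that the last integral is at most $8\eps^{-3}\mu_c((0,\eps))+e^{-(2\kappa-o(1))/\eps}$. If $\kappa'<2\kappa$, we conclude that $\mu_c((0,\eps))\ge e^{-(\kappa'+o(1))/\eps}$. Finally, $\kappa'\to\kappa$ as $\delta\downarrow0$ and $\rho\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
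Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower} settle $\mu_c$. For $\mu_*$ take $c=1$, so that $T$ is finite and $\PP(|T|>L)=O(L^{-1/2})$. Write $N(G)$ for the number of eigenvalues of $G$ in $(0,\eps)$, and let $\mathbf T_n$ be a uniform rooted labeled tree of order $n$. We use two known facts. The subtree of descendants of a uniform vertex of $\mathbf T_n$ converges in law to $T$ \cite{Ald}. Also, $\E N(\mathbf T_n)/n\to\mu_*((0,\eps))$, since the spectral distributions converge together with their atoms \cite{ATV,BES}.

By Lemma~\ref{lem:form}, $\mu_*((0,\eps))\le\PP(o\text{ is capped})$, and Proposition~\ref{prop:cap} gives the upper bound.

For the lower bound, recall that the number of positive eigenvalues of a forest is its matching number. Deleting the neighbor of a leaf lowers this number by one. By interlacing, it lowers the number of eigenvalues in $[\eps,\infty)$ by at most one. So it does not increase $N$. Fix $k\ge2$. Delete from $\mathbf T_n$ every vertex having exactly two children, one a leaf and the other the root of a subtree of order $k$. These subtrees become components, and those of a given shape $t$ number $(e^{-2}\PP(T\cong t)+o(1))n$ on average. Thus $\E[N(T);|T|=k]\le e^2\mu_*((0,\eps))$. Dividing by $k$ and summing, we get
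\[
\mu_1((0,\eps))=\E\frac{N(T)}{|T|}\le e^2\mu_*((0,\eps))\log L+O(L^{-1/2}),
\]
where the equality is mass transport. Take $L=e^{1/\eps^2}$ and apply Proposition~\ref{prop:lower}.
\end{proof}

\section{Finite graphs: Leaf removal}\label{sec:leaf}

The limit $\mu_c$ does not see $o(n)$ exceptional eigenvalues, so Theorem~\ref{thm:gap} requires more work. We begin with a rough bound, using the leaf removal of Karp and Sipser \cite{KS}.

One \emph{round} acts on a graph as follows. Let $Y$ be the set of neighbors of leaves, where only one end of each isolated edge is included. For each $y\in Y$ choose an adjacent leaf $l(y)$, and delete all the pairs $y,l(y)$. Let $\mathrm{gap}(G)$ be the minimum of $1$ and the absolute values of the nonzero eigenvalues of $G$.

\begin{lemma}\label{lem:round}
\begin{itemize}
\item[(a)] If one round turns a graph $G$ of maximum degree $\Delta$ into $G'$, then $\mathrm{gap}(G)\ge(1+\Delta)^{-2}\mathrm{gap}(G')$.
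\item[(b)] A connected graph with $k$ vertices and at most $k+1$ edges has gap at least $1/(16k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U$ fix all coordinates except those of the chosen leaves, where
\[
(Uf)_{l(y)}=\sum_{w\sim y,\,w\notin Y}f_w+\frac12\sum_{w\sim y,\,w\in Y}f_w .
\]
The adjacency matrix of $G$ is $U^TA'U$, where $A'$ is that of the disjoint union of $G'$ and the edges $y\,l(y)$. We have $(U-I)^2=0$ and $\|U-I\|\le\Delta$, so $\|U^{-1}\|\le1+\Delta$. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, the $i$th eigenvalue of $U^TA'U$ is that of $A'$ times a factor of at least $\|U^{-1}\|^{-2}$.

(b) The expansion of a minor of the adjacency matrix of a tree has at most one nonzero term. Two more edges add four entries, so every minor of our matrix has absolute value at most $16$. Take a nonsingular principal submatrix whose order is the rank. Its determinant is an integer, so its inverse has norm at most $16k$. The claim follows by interlacing.
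\end{proof}

\begin{proposition}\label{prop:rough}
There is a constant $a_0\ge2$ such that $\mathrm{gap}(G_n)\ge(\log n)^{-a_0}$ with probability $1-o(1/n)$.
\end{proposition}

\begin{proof}
An \emph{$r$-certificate} for $v$ is a subtree rooted at $v$, of depth at most $2r-1$, with two properties. Each vertex at even depth has exactly one child, and each vertex at odd depth has all its edges in the subtree.

A vertex with an $r$-certificate is deleted within $r$ rounds. To see this, let $w$ be at odd depth. It is never deleted in an earlier round than its parent. For otherwise $w$ is paired with one of its children $u$, and $u$ is the leaf of the pair. Then the child of $u$ was deleted before $u$, which is excluded by induction from the bottom. Hence, once the children of $w$ are gone, its parent is deleted by the next round. The assertion follows by induction on $r$.

The root of $T$ has no $r$-certificate with probability $e^{-ce_r}$, which tends to $x/c$. Fix $\theta\in(x,1)$. Choose $r$ and $M$ so that, except with probability less than $\theta/c$, the root has an $r$-certificate and at most $M$ vertices lie within distance $2r$ of it. Let $G'$ be what remains of $G_n$ after $r$ rounds.

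Fix a set of $k\le(\log n)^3$ vertices, and declare them seen. From each of them in turn, run a breadth-first search to depth $2r$ through unseen vertices, abandoning it when it has more than $M$ vertices. Then expose the unexposed pairs joining a newly found vertex to a seen vertex. Given the earlier searches, the law of this search is within $o(1)$ of its law in $T$, and the last step finds an edge with probability $o(1)$. So, for large $n$, it fails to produce a certificate with conditional probability at most $\theta/c$. No pair inside the original set is ever exposed. Consequently, a connected graph with $k\le(\log n)^3$ vertices and $k-1+g$ edges has on average at most
\begin{equation}\label{eq:copies}
n^k(c/n)^{k-1+g}(\theta/c)^k=\theta^k(c/n)^{g-1}
\end{equation}
embeddings in $G'$.

Let $L=\lceil C\log n\rceil$ with $C$ large. By \eqref{eq:copies}, the event $\mathcal G$ that $G'$ has no path on $L$ vertices has probability $1-o(1/n)$. On $\mathcal G$, any sequence $w_0,\dots,w_j$ of vertices in one component is spanned by a tree, grown from $w_0$ by attaching for each $i$ a path of length less than $L$ ending at $w_i$. There are at most $(jL^2)^j$ shapes of such marked trees. Taking $j=L$ and summing over the components $Q$ of $G'$, we find
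\[
\E\Big[\sum_Q|Q|^{L+1};\ \mathcal G\Big]\le L^{3L}n/c .
\]
So all components have at most $eL^3$ vertices, with probability $1-o(1/n)$.

On $\mathcal G$, a component $Q$ with more than $|Q|+1$ edges contains one of these trees with $j=6$, together with three extra edges. By \eqref{eq:copies}, this has probability $O(L^{12}/n^2)$. Finally, the maximum degree of $G_n$ exceeds $\log n$ with probability $o(n^{-2})$. Lemma~\ref{lem:round} now gives $\mathrm{gap}(G_n)\ge(1+\log n)^{-2r}/(16eL^3)$.
\end{proof}

\section{Finite graphs: Counting small eigenvalues}\label{sec:poly}

Let $N_n(I)$ be the number of eigenvalues of $G_n$ in $I$. We compare its mean with $n\mu_c(I)$, up to an additive error $o(1)$. The moments of $A_n$ are polynomials in $1/n$ after normalization, as noted in \cite{BG1}. We control these polynomials with Markov's inequality, following the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. The correction of order $1/n$ is then estimated by applying Proposition~\ref{prop:rough} to a much smaller graph.

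\begin{lemma}\label{lem:compare}
Fix $a\ge1$. Let $I=I_n$ be an interval, and let $I'$ be its $(\log n)^{-a}$-neighborhood. If $I'\subset\{\lambda:0<|\lambda|\le a/\log n\}$, then
\[
\E N_n(I)\le n\mu_c(I')+o(1),\qquad n\mu_c(I)\le\E N_n(I')+o(1).
\]
\end{lemma}

\begin{proof}
Put $K=(\log n)^{a+2}$ and $d=\lceil K(\log n)^{a+3/2}\rceil$, so that $d=o(K^2)$. Jackson's theorem provides a polynomial of degree $O(K(\log n)^a)$ that maps $[-K,K]$ into $[0,1]$, is at least $2/3$ on $I$, and is at most $1/3$ on $[-K,K]\setminus I'$. Compose it with $t\mapsto\PP(\mathrm{Bin}(j,t)>j/2)$, where $j=\lceil36\log n\rceil$. For large $n$ we obtain a polynomial $P$ of degree at most $d$ such that, on $[-K,K]$,
\begin{equation}\label{eq:P}
0\le P\le1,\qquad\mathbf 1_I-n^{-2}\le P\le\mathbf 1_{I'}+n^{-2}.
\end{equation}
For $|\lambda|>K$, Chebyshev's extremal inequality gives $|P(\lambda)|\le(2\lambda/K)^{2d}$.

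Let $m\ge m_0=8d^2$. A closed walk of length $2d$ in $G_m$ spans a rooted connected graph with $k\le2d$ vertices and $k-1+g\le2d$ edges. For given $k$ and $g$ there are at most $4^{2d}(4d^2)^g$ shapes. Each has on average at most $3^{2d}m^{-g}$ copies with a given root. Each has spectral radius at most $\sqrt{4d}$, so it carries at most $(4d)^d$ such walks. Summing over $k$ and $g$ gives $m^{-1}\E\tr A_m^{2d}\le(C_0d)^d$ for an absolute constant $C_0$. Therefore the eigenvalues outside $[-K,K]$ contribute at most $(4C_0d/K^2)^d\le n^{-2}$, in absolute value, to $m^{-1}\E\tr P(A_m)$. Letting $m\to\infty$, the same holds for $\int P\,d\mu_c$.

Closed walks of one pattern, with $k$ vertices and $k-1+g$ edges, contribute $c^{k-1+g}m^{-g}\prod_{i<k}(1-i/m)$ to a normalized moment. Hence there is a polynomial $h$ of degree at most $d$ with
\[
h(1/m)=m^{-1}\E\tr P(A_m),\qquad h(0)=\int P\,d\mu_c .
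\]
We have shown that $|h(1/m)|\le2$ for all integers $m\ge m_0$. In the supremum norm on $[0,1/m_0]$, Markov's inequality gives $\|h'\|\le2d^2m_0\|h\|$. The points $1/m$ have gaps at most $m_0^{-2}$, so $\|h\|\le2+\|h\|/4$. Thus $\|h\|\le3$, and a second use of Markov's inequality gives $\|h''\|=O(d^8)$. It follows that
\[
m\big(h(1/m)-h(0)\big)=h'(0)+O(d^8/m)\qquad(m\ge m_0).
\]

First take $m=d^9$, which is bounded by a power of $\log n$. For large $n$ we have $a/\log n<(\log m)^{-a_0}$, so Proposition~\ref{prop:rough} gives $\E N_m(I')=o(1)$. Corollary~\ref{cor:upper} gives $m\mu_c(I')=o(1)$. By \eqref{eq:P}, both $mh(1/m)$ and $mh(0)$ are $o(1)$, and so $h'(0)=o(1)$.

Now take $m=n$. We get $\E\tr P(A_n)=n\int P\,d\mu_c+o(1)$, and \eqref{eq:P} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:var}
Let $\chi:\mathbb R\to[0,1]$ be smooth with compact support, and let $X=\tr\chi(A_n/\eps)^2$. Then $\Var X\le C\eps^{-2}(1+\E X)\log n$, where $C$ depends only on $\chi$ and $c$.
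\end{lemma}

\begin{proof}
Fix a pair $ij$. Let $A^+$ and $A^-$ be the adjacency matrices with this pair present and absent. Put $E=A^+-A^-$, $M^\pm=\chi(A^\pm/\eps)$ and $X^\pm=\tr(M^\pm)^2$, so that $X^+-X^-=\tr(M^++M^-)(M^+-M^-)$. Writing $\chi(\lambda)=\int\hat\chi(t)e^{\mathrm it\lambda}dt$, Duhamel's formula gives
\[
M^+-M^-=\mathrm i\int\hat\chi(t)\int_0^{t/\eps}e^{\mathrm isA^+}E\,e^{\mathrm i(t/\eps-s)A^-}ds\,dt .
\]
Since $M^\pm$ commutes with $A^\pm$, it follows that $|X^+-X^-|$ is at most $O(1/\eps)$ times the sum of the trace norms of $M^+E$ and $EM^-$. Hence
\[
(X^+-X^-)^2\le O(\eps^{-2})\sum_\pm\big(\|M^\pm\delta_i\|^2+\|M^\pm\delta_j\|^2\big).
\]
The Efron--Stein inequality states that $\Var X\le\frac cn(1-\frac cn)\sum_{i<j}\E(X^+-X^-)^2$. Put $z_i=\|\chi(A_n/\eps)\delta_i\|^2\le1$. Then
\[
\tfrac cn\,\E\|M^+\delta_i\|^2=\E[z_i;\ i\sim j],\qquad(1-\tfrac cn)\,\E\|M^-\delta_i\|^2\le\E z_i .
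\]
So $\Var X\le O(\eps^{-2})\,\E\sum_i(\deg i+c)z_i$. It remains to note that $\sum_iz_i=X$, and that some degree exceeds $\log n$ with probability $o(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $0<\delta<1/8$, and take $a$ large in Lemma~\ref{lem:compare}. For $I=[(\log n)^{-a_0},(1-\delta)\kappa/\log n]$, Theorem~\ref{thm:tail} gives $n\mu_c(I')\le n^{1-1/(1-\delta)+o(1)}\to0$. So with high probability $I$ contains no eigenvalue. With Proposition~\ref{prop:rough}, this shows that $\lambda_n^+\ge(1-\delta)\kappa/\log n$ with high probability.

Next let $\eps=(1+\delta)\kappa/\log n$ and $I=[\eps/2,\eps]$. Choose $\chi$ equal to $1$ on $[1/2-\delta,1+\delta]$ and supported in $[1/4,1+2\delta]$. Lemma~\ref{lem:compare} and Theorem~\ref{thm:tail} give
\[
\E X\ge\E N_n(I')\ge n^{\delta/(1+\delta)-o(1)} .
\]
By Lemma~\ref{lem:var}, $\Var X=o((\E X)^2)$. Hence with high probability $X>0$, and then $\lambda_n^+\le(1+2\delta)\eps$.

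Since $\mu_c$ is symmetric, the reflected intervals give the statement for $\lambda_n^-$.
\end{proof}

\section{Two limiting examples}\label{sec:exa}

The constant admits elementary bounds. Let $0\le p\le p_*$. Since $\sum_{k\ge2}a_k\le x^3$ and $H_k(S)\preceq S$, we have $R(p)\le x^3\psi(p)\le1$. The identity \eqref{eq:psi} for $\psi$ then gives $p\le\log\psi(p)\le p+2$. So on the curve $x^2\psi(u^2)\psi(v^2)=1$, the number $u^2+v^2$ lies between $2\log(1/x)-4$ and $2\log(1/x)$. Therefore
\[
\pi\log\frac1x-2\pi\le\kappa(c)\le\pi\log\frac1x .
\]

\begin{example}
As $c\downarrow0$, we get $\kappa(c)=\pi\log(1/c)+O(1)$. Bare paths account for this leading term. A path on an even number $k$ of vertices has smallest positive eigenvalue about $\pi/k$, and it occurs as a component with density $\frac12c^{k-1}e^{-ck}$.
\end{example}

\begin{example}
As $c\uparrow e$, we have $x\uparrow1$ and $\kappa(c)=O(e-c)$. The hole at zero therefore closes continuously as $c$ approaches the value beyond which, by \cite{CS}, extended states appear at zero.
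\end{example}

\begin{thebibliography}{99}
\bibitem{ATV} M. Ab\'ert, A. Thom and B. Vir\'ag, Benjamini--Schramm convergence and pointwise convergence of the spectral measure, preprint (2013).
\bibitem{Ald} D. Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991), 228--266.
\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{BG1} M. Bauer and O. Golinelli, Random incidence matrices: moments of the spectral density, \emph{J. Stat. Phys.} 103 (2001), 301--337.
\bibitem{BG2} M. Bauer and O. Golinelli, Exactly solvable model with two conductor-insulator transitions driven by impurities, \emph{Phys. Rev. Lett.} 86 (2001), 2621--2624.
\bibitem{BES} S. Bhamidi, S. N. Evans and A. Sen, Spectra of large random trees, \emph{J. Theoret. Probab.} 25 (2012), 613--654.
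\bibitem{BL} C. Bordenave and M. Lelarge, Resolvent of large random graphs, \emph{Random Structures Algorithms} 37 (2010), 332--352.
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, The rank of diluted random graphs, \emph{Ann. Probab.} 39 (2011), 1097--1121.
\bibitem{BSV} C. Bordenave, A. Sen and B. Vir\'ag, Mean quantum percolation, \emph{J. Eur. Math. Soc.} 19 (2017), 3679--3707.
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{CS} S. Coste and J. Salez, Emergence of extended states at zero in the spectrum of sparse random graphs, \emph{Ann. Probab.} 49 (2021), 2012--2030.
\bibitem{Gol} O. Golinelli, Statistics of delta peaks in the spectral density of large random trees, arXiv:cond-mat/0301437.
\bibitem{HMT} M. Heydenreich, P. M\"uller and S. Terveer, Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs, arXiv:2603.00344.
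\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.
\bibitem{JT} D. P. Jacobs and V. Trevisan, Locating the eigenvalues of trees, \emph{Linear Algebra Appl.} 434 (2011), 81--88.
\bibitem{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs, \emph{Proc. 22nd IEEE FOCS} (1981), 364--375.
\bibitem{KKM} O. Khorunzhiy, W. Kirsch and P. M\"uller, Lifshitz tails for spectra of Erd\H{o}s--R\'enyi random graphs, \emph{Ann. Appl. Probab.} 16 (2006), 295--309.
\bibitem{KSV} O. Khorunzhy, M. Shcherbina and V. Vengerovsky, Eigenvalue distribution of large weighted random graphs, \emph{J. Math. Phys.} 45 (2004), 1648--1672.
\bibitem{KE} S. Kirkpatrick and T. P. Eggarter, Localized states of a binary alloy, \emph{Phys. Rev. B} 6 (1972), 3598--3609.
\bibitem{Salez} J. Salez, Every totally real algebraic integer is a tree eigenvalue, \emph{J. Combin. Theory Ser. B} 111 (2015), 249--256.
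\end{thebibliography}
\end{document}
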